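\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bd}{\bar\delta}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\jp}[1]{\langle #1\rangle}
\begin{document}
\begin{frontmatter}
\title{Global existence, radiative decay and exact classical lifespan for a spherical bubble in an inviscid compressible liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the free-boundary Euler equations for a spherical gas bubble in an unbounded compressible liquid. Zou proved that localized perturbations of the equilibrium of size $\epsilon$ stay regular for a time $\exp(\kappa_0/\epsilon)$. We prove that they continue for all time as entropy solutions, and that the bubble returns to equilibrium. The data need only be small in a weighted $BV$ norm. For compactly supported data the nonlinear correction to the radius is $O(t^{-2})$ for all time.

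Weak solutions are needed: for every nonzero $H^2$ profile the classical lifespan $T_*$ is finite when $\epsilon$ is small, and we compute the limit of $\epsilon\log T_*$.

The global solution is built by a Glimm scheme in nonlocal variables for which the linear geometric source generates no interior waves. Decay follows from wave functionals whose weights are centred on the backward characteristic through the point of observation.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\subsection{The liquid-bubble system}
A spherical bubble of radius $R(t)$ is surrounded by an inviscid liquid in radial motion. The liquid obeys the isentropic Euler equations with $p=\frac{Ca}{2}\rho^\gamma$, $\gamma>1$. The interface moves with the liquid, and on it
$$p=\Big(\frac{Ca}2+\frac2{We}\Big)R^{-3\gamma_0}-\frac2{We}R^{-1},\qquad \gamma_0>1,\quad Ca,We>0 .$$
We use the Lagrangian formulation of Zou \cite{Z}. A particle is labelled by the radius $\xi\ge1$ that it would occupy at equilibrium. Its position is $r$, its velocity is $u$, and $q=\rho^{-1}-1$. We take the equilibrium sound speed $c_0=(Ca\,\gamma/2)^{1/2}$ as unit of speed, so our $t$ and $u$ are $c_0t$ and $u/c_0$ in \cite{Z}. With $\pi(q)=\gamma^{-1}(1-(1+q)^{-\gamma})$, the equations are
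\begin{gather}
q_t=\xi^{-2}(r^2u)_\xi,\qquad u_t=\xi^{-2}r^2\pi(q)_\xi,\qquad \xi>1,\label{eq}\\
R'=u|_{\xi=1},\qquad q|_{\xi=1}=f(R),\label{bc}\\
r^3=R^3+3\int_1^\xi\eta^2(1+q)\,d\eta .\label{rad}
\end{gather}
They imply $r_t=u$. The function
$$f(R)=\Big[\Big(1+\frac4{Ca\,We}\Big)R^{-3\gamma_0}-\frac4{Ca\,We}R^{-1}\Big]^{-1/\gamma}-1$$
is smooth with $f'>0$ on an interval $(0,\overline R)$ containing $1$, and $f(1)=0$. We put $k=f'(1)$. The initial value is $(u_{in},q_{in},R_{in})$, and the equilibrium is $(0,0,1)$.

\subsection{What the linear approximation shows}
In the linearized problem write $\cY$ for $R-1$, and set $Q=\xi q$, $M=\xi u+\int_1^\xi u\,d\eta$. Then
$$Q_t=M_\xi,\qquad M_t=Q_\xi-k\cY(t).$$
The source does not depend on $\xi$. So the forward wave $\alpha=\frac12(Q_\xi-M_\xi)$ and the backward wave $\beta=\frac12(Q_\xi+M_\xi)$ travel with speeds $\pm1$ without coupling. Following $Q+M$ to the boundary gives
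\begin{equation}\label{lin}
\cY'+k\cY+k\int_0^t\cY\,ds=z(1+t),\quad \cY(0)=R_{in}-1,\quad z(\xi):=\xi(u_{in}+q_{in})+\int_1^\xi u_{in}\,d\eta.
\end{equation}
In other words $\cY''+k\cY'+k\cY=2\beta(1+t,0)$, which is a damped oscillator for every $k>0$. The forward wave is $\alpha(\xi,t)=\cA(t+1-\xi)$, where
\begin{equation}\label{prof}
\cA(s)=\alpha(1-s,0)\quad(s\le0),\qquad \cA(s)=\beta(1+s,0)-k\cY'(s)\quad(s>0).
\end{equation}
In the nonlinear problem this wave steepens logarithmically in time and forms shocks far from the bubble. We have to control what these shocks send back.

\subsection{Previous results on bubbles and on spherical shock waves}
The damping of a bubble by acoustic radiation was described by Keller and Kolodner \cite{KK}, with a linear wave equation in the liquid. Shapiro and Weinstein \cite{SW} proved radiative decay for the linearized problem. Nonlinear stability has been studied with thermal damping in an incompressible liquid \cite{LW}, and in a viscous compressible liquid \cite{ZZ}.

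For \eqref{eq}--\eqref{rad}, the best result we know is \cite[Theorem 1.3]{Z}. Let $H^j$ be the Sobolev spaces with measure $\xi^2d\xi$, let $L^2=H^0$, and put
\begin{equation}\label{eps}
\epsilon=\|(u_{in},q_{in})\|_{H^2}+|R_{in}-1|,\qquad \tilde\epsilon=\|\xi^2(u_{in},q_{in})\|_{L^2}.
\end{equation}
If $\epsilon,\tilde\epsilon$ are small, the data are compatible and $k\ne4$, that theorem gives a classical solution up to a time $T_0\simeq\exp(\kappa_0/\epsilon)$. Up to $T_0$, it also describes the radius with an error $O(t^{-1}\log t)$.

Without a bubble, sharp lifespans of small waves go back to John \cite{J} and H\"ormander \cite{H}. Godin \cite{Go} treated radial gas flow outside a rigid sphere. Klainerman, Wang, Yang and Yu \cite{KWYY} obtained the sharp constant for irrotational flow in $\mathbb R^3$ without symmetry. Radial data with $1/r$ tails are studied in \cite{ASY}. Radial weak solutions have been constructed by Glimm's method \cite{MMU,Y} and by compensated compactness \cite{CG,T,CW}, in problems without a bubble. Ginsberg and Rodnianski \cite{GR} proved the global stability of a two-shock profile for potential flow. We know of no earlier solution of \eqref{eq}--\eqref{rad} continued past shock formation.

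\subsection{Statement of the main results}
\begin{defi}
An \emph{entropy solution} consists of a locally Lipschitz $R$ and bounded $(u,q)$ with $\inf q>-1$. The pair $(u,q)$ is $BV$ on bounded subsets of $(1,\infty)\times(0,\infty)$ and is continuous in $t$ with values in $L^1_{loc}$. We require \eqref{eq} in distributions, \eqref{bc} for the traces, and
\begin{equation}\label{ent}
\big(\tfrac12u^2+e(q)\big)_t\le\xi^{-2}\big(r^2u\,\pi(q)\big)_\xi,\qquad e(q):=\int_0^q\pi .
\end{equation}
\end{defi}
By a \emph{classical solution} we mean one given by the following local result \cite[Theorem 1.2]{Z}. Call the data \emph{compatible} if $u_{in},q_{in}\in H^2$, $\inf q_{in}>-1$, $0<R_{in}<\overline R$, and at $\xi=1$
$$q_{in}=f(R_{in}),\qquad (r_{in}^2u_{in})_\xi=f'(R_{in})u_{in}.$$
Such data have a unique solution with $u,q\in L^\infty([0,T];H^2)\cap C([0,T];H^1)$ and $R\in C^1[0,T]$. The time $T$ is bounded below in terms of the $H^2$ norms, the bounds on $q_{in}$, and $|f(R_{in})|$. We write $T_*$ for the maximal time of existence.

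For right-continuous data in $BV_{loc}$ and a fixed $\mu\in[0,1)$, put $\jp s=(1+s^2)^{1/2}$ and
\begin{gather*}
d\nu=\xi\,(|du_{in}|+|dq_{in}|)+(|u_{in}|+|q_{in}|)\,d\xi,\qquad \delta=|R_{in}-1|+\int_1^\infty\xi^\mu d\nu,\\
E(t)=\frac{\delta}{(1+t)^2}+\int_1^\infty\frac{d\nu(\xi)}{\jp{t-\xi}^2}.
\end{gather*}
Constants in $\lesssim$ depend only on $\gamma,f,\mu$ unless stated otherwise.

\begin{thm}[Global existence and asymptotic stability]\label{main}
There is $\delta_0>0$ such that all data with $\delta\le\delta_0$ have an entropy solution on $0\le t<\infty$ with the following properties.

(i) For every $t$,
$$\sup_\xi\xi(|u|+|q|)+\mathrm{TV}(\xi q)+\int_1^\infty\xi^{-1}|d(r^2u)|\lesssim\delta,$$
and
$$\mathrm{TV}_{[0,\infty)}(R')+\int_0^\infty\Big(|R-1|+|R'|+\sup_\xi\frac{|u|+|q|}{\xi}\Big)dt\lesssim\delta .$$
In particular $R(t)\to1$ and $R'(t)\to0$. For compatible data this solution equals the classical one on $[0,T_*)$.

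(ii) If $\mu>0$, then for $t\ge0$, with $\cY$ as in \eqref{lin},
$$|R-1|+|R'|\lesssim E(t),\qquad |R-1-\cY|\lesssim\delta E(t),\qquad \sup_\xi(|u|+|q|)\lesssim(\delta E(t))^{1/2}.$$
\end{thm}

\begin{cor}[Decay rates]\label{cor}
(i) Let $\epsilon,\tilde\epsilon$ in \eqref{eps} be small, and $\bar\epsilon=\epsilon+(\epsilon\tilde\epsilon)^{1/2}$. Then Theorem \ref{main} applies with $\mu=\frac14$, and for all $t\ge0$
$$|R-1|+|R'|\lesssim\frac{\bar\epsilon}{1+t},\qquad |R-1-\cY|\lesssim\frac{\bar\epsilon^2}{1+t}.$$
(ii) If the data in Theorem \ref{main}(ii) are supported in $[1,\xi_b]$, then for some $c>0$, with constants depending also on $\xi_b$,
$$|R-1|\lesssim\delta e^{-ct}+\frac{\delta^2}{(1+t)^2},\qquad \sup_\xi(|u|+|q|)\lesssim\frac{\delta}{1+t}.$$
\end{cor}

\begin{thm}[Classical lifespan]\label{life}
(i) There is $\kappa_0>0$ such that $T_*\ge\exp(\kappa_0/\epsilon)$ for all compatible data for which $\epsilon$ in \eqref{eps} is small.

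(ii) Consider a family of compatible data with
$$(u_{in},q_{in},R_{in}-1)=\epsilon(u_*,q_*,Y_*)+o(\epsilon)\quad\text{in }H^2\times H^2\times\mathbb R,\qquad (u_*,q_*,Y_*)\ne0 .$$
Let $\cA$ be the profile \eqref{prof} of the linear solution with data $(u_*,q_*,Y_*)$. Then $\max\cA>0$ and
$$\lim_{\epsilon\to0}\epsilon\log T_*=\kappa_*:=\frac{2}{(\gamma+1)\max\cA}.$$
At $T_*$ the solution remains $O(\epsilon)$, while $\xi(|u_\xi|+|q_\xi|)$ becomes unbounded.
\end{thm}

\subsection{Comments on the results}
\noindent1. The time interval. Corollary \ref{cor}(i) continues the solutions of \cite[Theorem 1.3]{Z} from $[0,T_0]$ to $[0,\infty)$. Theorem \ref{life}(ii) shows that this cannot be done in the classical class. Theorem \ref{life}(i) recovers almost global existence with no assumption on $\tilde\epsilon$. None of our results excludes $k=4$.\medskip

\noindent2. The decay rate. The error in Corollary \ref{cor}(i) has no logarithm. It is measured from the exact linear solution, while the main term in \cite{Z} uses the nonlinear characteristics; the prefactor there is smaller than ours when $\tilde\epsilon\gg\epsilon$. In \cite[Section 1.5]{Z} it is suggested that the second-order terms cannot decay faster than $t^{-1}$, even for compactly supported data. The lower bound given there concerns a majorant. Corollary \ref{cor}(ii) shows that the correction to the radius is in fact $O(t^{-2})$.\medskip

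\noindent3. What is not proved. We do not prove that the entropy solution is unique after $T_*$, or that the exponent $2$ is optimal. Spherical symmetry is used throughout.

\subsection{Strategy of the proof}
\noindent1. Variables. In $(u,q)$ the geometric source couples the two wave families with strength $1/\xi$, which is not integrable. Nonlinear versions of $(Q,M)$ reduce the coupling to $O(\delta/\xi^2)$. They express the classical reduction of radial waves to one dimension, which also underlies \cite{KK,Z}.\medskip

\noindent2. Global existence. We use Glimm's random choice method and interaction potential \cite{Gl}, with source splitting as in \cite{DH}. An integrable source is paid for by the waves that cross it, an idea we take from Liu \cite{Liu}. The bubble enters as a damped oscillator driven by the absorbed backward waves.\medskip

\noindent3. Decay. We prove one estimate for a whole class of weights. To observe the bubble at time $T$, we weight backward waves by $\jp{T-t-\xi}^{-2}$ and forward waves by $(T-t+\xi)^{-2}$. Bounded monotone factors, one of them Alinhac's ghost weight \cite{Al}, supply the dissipation. The main point is that shocks of one family reflect only a wave of relative order $\xi^{-2}$.\medskip

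\noindent4. Classical solutions. We use relative entropy \cite{Da,Di}, and Riccati equations along characteristics as in \cite{L2,J,H}.

\subsection{Organization of the sections}
Section \ref{s2} introduces the variables and Section \ref{s3} the scheme. Section \ref{s4} proves the weighted estimate. Sections \ref{s5} and \ref{s6} prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{s7} proves Theorem \ref{life}.

\section{Reduction to a one-dimensional balance law}\label{s2}
Put $m=r^2u$ and
$$Y=\frac{R^3-1}3,\qquad Q=\xi q,\qquad M=\frac m\xi+\int_1^\xi\frac{m}{\eta^2}\,d\eta,\qquad U=(Q,M).$$
Then $dM=\xi^{-1}dm$, and conversely
\begin{equation}\label{inv}
r^3=\xi^3+3Y+3\int_1^\xi\eta Q\,d\eta,\qquad m=\xi M-\int_1^\xi M\,d\eta .
\end{equation}
These formulas attach $r,u,q$ to any pair $(Y,U)$, whether or not it is a solution. Define also
$$A=\frac{r^4}{\xi^4},\quad P=\xi A\pi(q),\quad g=A_\xi\pi(q)-\frac{2m^2}{\xi^2r^3},\quad \phi(Y)=f(R),\quad b(Y)=R^4\pi(f(R)).$$
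Note that $\phi'(0)=b'(0)=k$.

\begin{lem}\label{equiv}
For $BV$ solutions, \eqref{eq}--\eqref{rad} is equivalent to
\begin{equation}\label{sys}
Q_t=M_\xi,\qquad M_t=P_\xi-\xi g-\int_1^\xi g\,d\eta-b(Y),\qquad U|_{\xi=1}=(\phi(Y),Y').
\end{equation}
\end{lem}
\begin{proof}
The first equations and the boundary conditions clearly correspond. By \eqref{inv} they give $(r^3/3)_t=m$, that is, $r_t=u$. Let $\Pi=A\pi(q)-\int_1^\xi g-b(Y)$, which vanishes at $\xi=1$. The second equation in \eqref{sys} says $M_t=(\xi\Pi)_\xi$. By \eqref{inv} this is equivalent to
$$m_t=\xi^2\Pi_\xi=\xi^2A\,\pi(q)_\xi+2m^2/r^3 .$$
Since $m_t=r^2u_t+2m^2/r^3$, this is the second equation in \eqref{eq}.
\end{proof}

For classical solutions the second equation reads
\begin{equation}\label{S}
M_t=\lambda^2Q_\xi+S,\quad \lambda=(A\pi'(q))^{1/2},\quad S=A(\pi-q\pi')+\frac{2m^2}{\xi r^3}-\int_1^\xi g\,d\eta-b(Y).
\end{equation}

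\begin{lem}\label{coef}
Suppose $|Y|+\sup_{[1,\xi]}|U|\lesssim B(\xi)\le\bd$, with $\bd$ small. Then
\begin{gather*}
|m|\lesssim\xi B,\qquad |A-1|+|\lambda-1|\lesssim\xi^{-1}B,\qquad |A_\xi|\lesssim\xi^{-2}B,\qquad |g|\lesssim\bd\,\xi^{-3}B,\\
|dS|\lesssim\bd\,(\xi^{-2}|dU|+\xi^{-3}B\,d\xi),\qquad S(1)=-kY+O(\bd B(1)).
\end{gather*}
\end{lem}
\begin{proof}
By \eqref{inv}, $|m|\lesssim\xi B$, $r^3/\xi^3=1+O(B/\xi)$ and $(r^3/\xi^3)_\xi=O(B/\xi^2)$. This gives the first line. For the second, use $dm=\xi\,dM$ and the fact that $\pi-q\pi'$ vanishes to second order at $q=0$.
\end{proof}

\section{The Glimm scheme and the interaction estimate}\label{s3}
\subsection{Frozen Riemann problems}
Fix $\xi_0\ge1$ and $A_0=1+O(\bd/\xi_0)$, and consider states of size $O(\bd)$ for the system
\begin{equation}\label{frozen}
Q_t=M_\xi,\qquad M_t=\big(\xi_0A_0\pi(Q/\xi_0)\big)_\xi .
\end{equation}
This is a rescaled $p$-system, with speeds $\pm\lambda(Q)$, $\lambda^2=A_0\pi'(Q/\xi_0)$. Its Riemann problem is solved by a backward wave and a forward wave \cite{L1}. We measure a wave by its jump $s$ in $Q$, right value minus left value. A forward wave is a shock when $s>0$, and a backward wave is a shock when $s<0$. If the left value is $Q$, the jump in $M$ is $-W(Q,s)$ for a forward wave and $W(Q,s)$ for a backward wave, where
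$$W=\int_Q^{Q+s}\lambda\quad\text{(rarefaction)},\qquad W=s\Big(\frac1s\int_Q^{Q+s}\lambda^2\Big)^{1/2}\quad\text{(shock)}.$$
Consequently
\begin{equation}\label{W}
\partial_sW=1+O(\bd),\quad |\partial_QW|\lesssim\frac{|s|}{\xi_0},\quad |\partial_{A_0}W|\lesssim|s|,\quad |\partial_{\xi_0}W|\lesssim\frac{\bd|s|}{\xi_0^2}.
\end{equation}
On shocks, $W-\int_Q^{Q+s}\lambda$ equals $s^3\xi_0^{-2}$ times a smooth function of $(Q/\xi_0,s/\xi_0,A_0)$. We use three consequences, in each of which the jumps in $Q$ are kept fixed.
\begin{itemize}
\item[(a)] Exchanging adjacent waves $s,s'$ of different families changes the total jump in $M$ by $O(|ss'|/\xi_0)$.
\item[(b)] Merging adjacent waves $s,s'$ of one family changes it by $O(\bd|ss'|/\xi_0^2)$, and by $0$ if both are rarefactions. Indeed, the change vanishes when $ss'=0$, and its mixed derivative in $s,s'$ is $O((|s|+|s'|)\xi_0^{-2})$.
\item[(c)] Changing the jump in $M$ of a Riemann problem by $a$ changes its two waves by $O(|a|)$.
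\end{itemize}

\subsection{Construction of the approximate solutions}
Let $h=2^{-i}$, $\tau=h/4$, $\xi_j=1+jh$ and $t_n=n\tau$. Let $\theta_n$ be independent and uniform on $(0,1)$. The state at step $n$ is a number $Y$ and a function $U$ equal to a constant $U_j$ on $I_j=[\xi_j,\xi_{j+1})$, $j\ge0$. Initially $Y=(R_{in}^3-1)/3$ and $U_j=U_{in}(\xi_j)$. From the state we compute $A$ and $S$ as in Section \ref{s2}. At node $j$ we use \eqref{frozen} with parameters $(\xi_j,A(\xi_j))$.

For $j\ge1$, let $\beta_j$ and $\alpha_j$ be the backward and forward waves that join $U_{j-1}$ to $U_j$. At node $0$ there is only the forward wave $\alpha_0=Q_0-\phi(Y)$, and $\beta_0:=0$. Its left state is $(\phi(Y),V)$, where
$$V:=M_0+W(\phi(Y),\alpha_0),\qquad X:=(Y,V).$$
All speeds have modulus between $\frac12$ and $2$. So for a time $\tau$ the Riemann solutions fit together to a function $\tilde U$. Using primes for step $n+1$, we set
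$$U_j'=\tilde U(\xi_j+\theta_nh,\tau)+\tau\,(0,S(\xi_j)),\qquad Y'=Y+\tau V.$$
Put
$$B(\xi)=|X|+\sum_{\xi_j\le\xi}(|\alpha_j|+|\beta_j|),\qquad L^n=B(\infty).$$
We stop the scheme at the first $n$ with $L^n>\bd$, where $\bd=K\delta$ and $K$ is chosen in Section \ref{s4}. We may assume $\delta>0$. Lemma \ref{coef} applies at all earlier steps. Also $|dU_{in}|\lesssim d\nu$ and $L^0\lesssim\delta$.

We regard a shock as one \emph{piece}, and a rarefaction as a continuum of pieces, each with its own speed. Sums over pieces are understood accordingly. A piece at node $j$ has speed $\pm\sigma$ with
\begin{equation}\label{speed}
|\sigma-1|\lesssim B(\xi_j)/\xi_j .
\end{equation}
The sampling moves a forward piece to node $j+1$ if $\theta_n<\sigma/4$. It moves a backward piece to node $j-1$ if $\theta_n>1-\sigma/4$. Otherwise the piece stays. Thus a piece moves with probability $\sigma/4=\sigma\tau/h$, and the order of the pieces is preserved.

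Two pieces \emph{approach} if the left one is forward and the right one is backward, or if they belong to one family and at least one is a shock. After the move, let $\hat\alpha_j,\hat\beta_j$ be the algebraic sums of the forward and backward pieces at node $j$. The wave $\hat\beta_0$ is the one absorbed by the bubble. Let $D_j^\times$ and $D_j^\parallel$ be the sums of $|ss'|$ over the approaching pairs now at node $j$, of different families and of the same family respectively.

\subsection{Estimate of one step}
\begin{lem}\label{step}
For $j\ge1$,
\begin{equation}\label{int}
|\alpha_j'-\hat\alpha_j|+|\beta_j'-\hat\beta_j|\lesssim\frac{D_j^\times}{\xi_j}+\frac{D_j^\parallel}{\xi_j^2}+\frac{\bd h}{\xi_j^2}\sum_{|l-j|\le1}(|\alpha_l|+|\beta_l|)+\frac{\bd h^2}{\xi_j^3}B(\xi_j).
\end{equation}
At the boundary, $|\alpha_0'-\hat\alpha_0|\lesssim|\hat\beta_0|+h|X|$, and
\begin{equation}\label{ode}
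X'=X+\tau JX+(0,2\hat\beta_0)+O\big(\bd(|\hat\beta_0|+h|X|+h|\alpha_0|)\big),\qquad J=\begin{pmatrix}0&1\\-k&-k\end{pmatrix}.
\end{equation}
\end{lem}
\begin{proof}
We have $|Q_l'-Q_l|\le|\alpha_l|+|\beta_{l+1}|$. So by \eqref{inv}, $r^3$ changes by $O(h\bd\xi)$ in one step. With Lemma \ref{coef} this gives
$$|A'(\xi_j)-A(\xi_l)|\lesssim h\bd\xi_j^{-2},\qquad |l-j|\le1 .$$
Before the source is added, the sampled states in $I_{j-1}$ and $I_j$ are joined by at most three waves. Their order is forward, backward, forward if $\theta_n<\frac12$, and backward, forward, backward otherwise.

Replace these by waves of the new system at node $j$ with the same jumps in $Q$. By \eqref{W}, the change of the jump in $M$ is bounded by the third term in \eqref{int}. One exchange and one merger then produce $\hat\beta_j,\hat\alpha_j$. By (a) and (b) they cost the first two terms. The source adds $\tau(S(\xi_j)-S(\xi_{j-1}))$ to the jump in $M$, which Lemma \ref{coef} bounds by the last two terms. Now (c) gives \eqref{int}.

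At the boundary,
$$Q_0'=\phi(Y)+\hat\alpha_0+\hat\beta_0,\qquad M_0'=V-W(\phi(Y),\hat\alpha_0)+(1+O(\bd))\hat\beta_0+\tau S(1).$$
Hence $\alpha_0'-\hat\alpha_0=\hat\beta_0-\tau(k+O(\bd))V$. By the definition of $V'$ and \eqref{W},
$$V'=V+(1+O(\bd))\hat\beta_0+(1+O(\bd))(\alpha_0'-\hat\alpha_0)+O(\bd h|V|)+\tau S(1).$$
Insert $S(1)=-kY+O(\bd(|X|+|\alpha_0|))$ to obtain \eqref{ode}.
\end{proof}

\section{Weighted estimate of the wave strengths}\label{s4}
The eigenvalues of $J$ have negative real parts. So there are a norm $|\cdot|_*$ and $c_1>0$ such that $|X+\tau JX|_*\le(1-3c_1\tau)|X|_*$ for small $\tau$.

Let $\omega^\pm$ be smooth positive functions on $[1,\infty)\times[0,T]$ with bounded first and second derivatives. For a forward ($+$) or backward ($-$) piece $s$, evaluate at its node and time
$$\omega(s)=\omega^\pm,\qquad \dot\omega(s)=(\partial_t\pm\sigma\partial_\xi)\omega^\pm .$$
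Put
$$d(\xi,t)=\xi^{-2}\omega^-(\xi,t)+\int_\xi^\infty\eta^{-3}\omega^-(\eta,t)\,d\eta .$$
We call $\omega$ \emph{admissible} if the following hold with constants independent of $T$ and $h$.
\begin{itemize}
\item[(A1)] $|\nabla\omega^\pm|\lesssim\omega^\pm$ and $\omega^+\lesssim\omega^-\lesssim\xi^2\omega^+$.
\item[(A2)] $\omega^-(1,t)\simeq d(1,t)\simeq\omega^0(t)$ for some $\omega^0$ with $|d\omega^0/dt|\le c_1\omega^0$.
\item[(A3)] $-\dot\omega(s)\gtrsim d$ for every piece.
\end{itemize}
The \emph{basic weight} $\omega^-=2-\xi^{-1}$, $\omega^+=1+\xi^{-1}$, $\omega^0=1$ is admissible, with $d\simeq\xi^{-2}$.

Let $N$ be the last step with $t_N\le T$, or the stopping step if that is earlier. With sums over $n<N$, define
\begin{gather*}
L^n_\omega=\omega^0|X|+\sum_s\omega(s)|s|,\qquad \cD_\omega=\tau\sum_n\Big(\omega^0|X|+\sum_s|\dot\omega(s)||s|\Big),\\
\cN_\omega=\max_{n\le N}L_\omega^n+\cD_\omega+\sum_n\omega^0|\hat\beta_0|,\qquad
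\cG_\omega=\sum_n\sum_{j\ge1}\omega^-(\xi_j,t_n)\big(|\alpha_j'-\hat\alpha_j|+|\beta_j'-\hat\beta_j|\big).
\end{gather*}

We first choose the sampling sequence. Call $\sum_{t_n<T}\zeta_n$ a \emph{sampling error} if $\zeta_n$ depends only on $\theta_0,\dots,\theta_n$, has mean zero in $\theta_n$, vanishes once the scheme is stopped, and is $O(h)$. By Doob's inequality, its largest partial sum has second moment $O(h)$. Since $h=2^{-i}$ is summable, that partial sum tends to $0$ almost surely. Only countably many sampling errors occur below, because we use dyadic rational $T$ and countably many weights and test functions. We fix a sequence $(\theta_n)$ for which all of them tend to $0$. The symbol $o(1)$ refers to $h\to0$ with everything else fixed.

\begin{prop}\label{key}
There is $K$ such that the following holds for small $\delta$, every $T$, and $h$ small in terms of $T$ and the data. The scheme is not stopped up to time $T$, and each admissible weight of our countable family with $L^0_\omega<\infty$ satisfies
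\begin{equation}\label{keyest}
\cN_\omega\lesssim L_\omega^0+o(1),\qquad \cG_\omega\lesssim\delta L_\omega^0+o(1).
\end{equation}
The constants and the smallness of $\delta$ depend on $\omega$ only through (A1)--(A3).
\end{prop}
\begin{proof}
\textbf{Step 1. Generated waves.} Let $\cI_\omega$ be the sum of $(\omega(s)+\omega(s'))|ss'|$ over all pairs counted in $D_j^\times$ and $D_j^\parallel$, for $j\ge1$ and $n<N$. Multiply \eqref{int} by $\omega^-$ and sum. A pair in $D_j^\times$ contains a backward piece. For $D_j^\parallel$ we have $\xi^{-2}\omega^-\lesssim\omega^\pm$. So the first two terms contribute $O(\cI_\omega)$. In the last term, insert the definition of $B$ and exchange the sums. At step $n$ the last two terms then contribute at most
$$C\bd h\Big(d(1,t_n)|X|+\sum_jd(\xi_j,t_n)(|\alpha_j|+|\beta_j|)\Big).$$
By (A2) and (A3),
\begin{equation}\label{G}
\cG_\omega\lesssim\cI_\omega+\bd\cD_\omega .
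\end{equation}

\textbf{Step 2. The linear functional.} In one step the weight of a piece changes by
\begin{equation}\label{move}
\tau\dot\omega(s)\pm h\big(\mathbf 1_{\{s\text{ moves}\}}-\sigma/4\big)\partial_\xi\omega^\pm+O(h^2).
\end{equation}
The middle term gives a sampling error whenever it is summed against $|s|$ times bounded coefficients known before $\theta_n$ is drawn. The last term contributes $O(hT)$ in total. Split $L_\omega^n$ and $\cD_\omega$ into backward, bubble and forward parts, marked by $-$, $b$ and $+$. Lemma \ref{step} and (A1)--(A3) give, in turn,
\begin{align*}
\max_nL^{n,-}_\omega+\cD_\omega^-+\sum_n\omega^0|\hat\beta_0|&\lesssim L_\omega^0+\cG_\omega+o(1),\\
\max_nL^{n,b}_\omega+\cD_\omega^b&\lesssim L_\omega^0+\sum_n\omega^0|\hat\beta_0|+\bd\cD_\omega,\\
\max_nL^{n,+}_\omega+\cD_\omega^+&\lesssim L_\omega^0+\sum_n\omega^0|\hat\beta_0|+\cD_\omega^b+\cG_\omega+o(1).
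\end{align*}
The second line is \eqref{ode} estimated in the norm $\omega^0|\cdot|_*$. Substitute each line into the following ones and use \eqref{G}. For small $\bd$ we get
\begin{equation}\label{N}
\cN_\omega\lesssim L_\omega^0+\cI_\omega+o(1).
\end{equation}

\textbf{Step 3. The interaction potential.} Let $\mathrm{app}(s)\le\bd$ be the total strength of the pieces approaching $s$, and
$$\mathcal P=\sum_s\omega(s)|s|\,\mathrm{app}(s)=\sum_{\text{approaching pairs}}(\omega(s)+\omega(s'))|ss'| .$$
Initially $\mathcal P\le\bd L^0_\omega$. We divide one step into three stages.

First the pieces move. Their order, and hence $\mathrm{app}(s)$, does not change. Since $\dot\omega\le0$, \eqref{move} shows that these stages together increase $\mathcal P$ by at most $o(1)$.

Next we discard $\hat\beta_0$ and replace the pieces at each node by $\hat\beta_j,\hat\alpha_j$, in this order. This removes the pairs counted in $\cI_\omega$. It does not increase the contribution of pairs at different nodes, because algebraic addition increases neither the shock part nor the rarefaction part of a family.

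Finally we pass to $\beta_j',\alpha_j'$. Let $G^n$ be the total size of these corrections, including $|\alpha_0'-\hat\alpha_0|$, and let $G^n_\omega$ be their weighted size. Lemma \ref{step} gives $G^n\lesssim\bd$. So $\mathcal P$ increases by $O(\bd G^n_\omega+G^nL^n_\omega)$.

By Lemma \ref{step} and \eqref{G}, $\sum_nG_\omega^n\lesssim\cI_\omega+\cN_\omega$. Since $\mathcal P\ge0$, we conclude that
\begin{equation}\label{I}
\cI_\omega\lesssim\bd(\cI_\omega+\cN_\omega)+\sum_nG^nL_\omega^n+o(1).
\end{equation}

\textbf{Step 4. Closing the bootstrap.} For the basic weight, $G^nL^n_\omega\lesssim\bd G^n_\omega$. So \eqref{I} gives $\cI_\omega\lesssim\bd\cN_\omega+o(1)$, and \eqref{N} gives
$$\cN_\omega+\sum_nG^n\le C\delta+o(1).$$
Here $C$ is independent of $K$, provided $K\delta$ is small. Take $K=2C$. For small $h$ we obtain $L^N\le\cN_\omega<\bd$, so the scheme has not been stopped, and also $\sum_nG^n\le\bd$. For a general weight, \eqref{I} now gives $\cI_\omega\lesssim\bd\cN_\omega+o(1)$ as well. With \eqref{N} and \eqref{G} this proves \eqref{keyest}.
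\end{proof}

\section{Global existence}\label{s5}
In this section we prove Theorem \ref{main}(i).

\subsection{Passage to the limit}
Extend $U^n,X^n$ as constants on $[t_n,t_{n+1})$. Proposition \ref{key} for the basic weight and \eqref{ode} give, on $[0,T]$ and for small $h$,
\begin{equation}\label{basic}
\max_nL^n+\sum_n|X^{n+1}-X^n|+\tau\sum_n\Big(|X|+\sum_j\xi_j^{-2}(|\alpha_j|+|\beta_j|)\Big)\lesssim\delta .
\end{equation}
Moreover $U^{n+1}-U^n=O(h)$ in $L^1_{loc}$. By Helly's theorem and a diagonal argument, a subsequence converges for every $t\ge0$. The limit $U$ is taken in $L^1_{loc}$, and the limit of $X^n$ is $(Y,dY/dt)$. The quantities $A,A_\xi,m,g$ then converge as well. Since
\begin{equation}\label{pw}
|u|+|q|\lesssim\frac{B(\xi)}{\xi}\le\xi\Big(|X|+\sum_j\xi_j^{-2}(|\alpha_j|+|\beta_j|)\Big),
\end{equation}
the bounds in Theorem \ref{main}(i) follow from \eqref{basic} by lower semicontinuity. The functions $R-1$ and $R'$ are integrable and of bounded variation, so they tend to $0$.

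We check \eqref{sys}. Let $(M,P_j(Q))$ be the frozen flux at node $j$, and let $F_j$ be its value on the line $\xi=\xi_j$ in the Riemann solution. Thus $F_0=(V,b(Y))$. Write $\mathbb E_n$ for the mean over $\theta_n$. Integrating the frozen systems over the two halves of $I_j$ gives
\begin{equation}\label{cons}
h\,\mathbb E_nU_j'=hU_j+\tau(F_{j+1}-F_j)+\tau\big(0,\;hS(\xi_j)-P_{j+1}(Q_j)+P_j(Q_j)\big).
\end{equation}
Since $Q$ is constant on $I_j$,
$$P_{j+1}(Q_j)-P_j(Q_j)=\int_{I_j}\big(A(\pi-q\pi')+\xi A_\xi\pi\big)d\xi .$$
By \eqref{S}, the last entry in \eqref{cons} is therefore $\int_{I_j}(-\xi g-\int_1^\xi g-b)\,d\xi+O(h^2)$. Also $F_j=(M,P)(\xi_j)+O(|\alpha_j|+|\beta_j|)$.

Multiply \eqref{cons} by $\zeta(\xi_j,t_n)$, with $\zeta$ in a countable dense subset of $C_c^\infty([1,\infty)\times[0,\infty))$, and sum by parts. Replacing $\mathbb E_nU_j'$ by $U_j'$ costs a sampling error. In the limit we obtain the two equations in \eqref{sys}, with the right initial value and with boundary flux $(dY/dt,b(Y))$. Hence the traces satisfy $M=dY/dt$ and $R^4\pi(Q)=b(Y)$, that is, $Q=\phi(Y)$. By Lemma \ref{equiv}, the limit solves \eqref{eq}--\eqref{rad}.

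\subsection{The entropy inequality}
The frozen Riemann solutions satisfy $\mathcal E_t\le(MP)_\xi$ for $\mathcal E=\frac12M^2+\xi^2Ae(Q/\xi)$ with frozen parameters. Repeat the preceding argument for this inequality, with $\zeta\ge0$ supported in the open quadrant. The source and the changes of parameters contribute $O(h^2)$ per cell and step. So in the limit, locally,
$$\mathcal E_t-(MP)_\xi\le C\,d\xi\,dt .$$
In particular the jump part of this measure is nonpositive.

On the jump set let $(n_t,n_\xi)$ be the normal, and let $\bar\pi$ be the mean of the two values of $\pi(q)$. By the Rankine--Hugoniot conditions, the jump part has density $\xi^2A\,n_t([e]-\bar\pi[q])$. By Vol'pert's chain rule \cite{V} and \eqref{eq}, the difference of the two sides of \eqref{ent} is concentrated on the jump set. Its density there is $n_t([e]-\bar\pi[q])$. This proves \eqref{ent}.

\subsection{Agreement with the classical solution}
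Let $(\tilde u,\tilde q,\tilde R)$ be the classical solution on $[0,T]$, $T<T_*$. It is Lipschitz. Use tildes for all its quantities, and hats for differences, such as $\hat u=u-\tilde u$ and $\hat\pi=\pi(q)-\pi(\tilde q)$. Constants here may depend on $T$. With $a=r^2/\xi^2$ and $\Sigma=2(1+q)u/r$, the equations are $q_t=au_\xi+\Sigma$ and $u_t=a\pi_\xi$. Put
$$\mathcal H=\tfrac12\hat u^2+e(q)-e(\tilde q)-\tilde\pi\hat q+\hat r^2\simeq\hat u^2+\hat q^2+\hat r^2 .$$
From \eqref{ent} and the equations for both solutions,
$$\mathcal H_t\le a(\hat u\hat\pi)_\xi+\tilde u_\xi\big(a\hat\pi-\tilde a\pi'(\tilde q)\hat q\big)+\hat a\tilde\pi_\xi\hat u+\hat\pi\Sigma-\pi'(\tilde q)\hat q\tilde\Sigma+2\hat r\hat u\le a(\hat u\hat\pi)_\xi+C\mathcal H .$$
At $\xi=1$ we have $\hat u=\hat R'$ and $a\hat\pi=\varkappa(t)\hat R$. The function $\varkappa$ is positive and Lipschitz, because $(\pi\circ f)'>0$. Integration against $e^{1-\xi}$ gives
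$$\frac d{dt}\Big(\int_1^\infty e^{1-\xi}\mathcal H\,d\xi+\tfrac12\varkappa\hat R^2\Big)\le C\Big(\int_1^\infty e^{1-\xi}\mathcal H\,d\xi+\hat R^2\Big).$$
By Gronwall's inequality the two solutions coincide. This completes the proof of Theorem \ref{main}(i).

\section{Decay estimate of the bubble radius}\label{s6}
Let $\mu>0$. We apply Proposition \ref{key} with two further weights. Fix $t_\circ=1+2/c_1$.

\subsection{A first decay estimate near the bubble}
With $\chi(s)=\log(1+e^s)$, take
$$\omega^-=(t+\xi)^\mu(2-\xi^{-1}),\qquad \omega^+=(1+\chi(t-2\xi))^\mu(1+\xi^{\mu-1}),\qquad \omega^0=(t_\circ+t)^\mu .$$
Then $d\simeq\xi^{-2}(t+\xi)^\mu$. Considering $t\le4\xi$ and $t>4\xi$ separately gives $\omega^+\lesssim\omega^-\lesssim\xi^\mu\omega^+$. So (A1) and (A2) hold.

Along a backward piece, the logarithmic derivative of $(t+\xi)^\mu$ is $O(\delta\xi^{-2})$ by \eqref{speed}. The factor $2-\xi^{-1}$ absorbs it, so $-\dot\omega\gtrsim d$. Along a forward piece $t-2\xi$ decreases, so $-\dot\omega\gtrsim\xi^{\mu-2}\omega^+\gtrsim d$. Thus $\omega$ is admissible, and $L^0_\omega\lesssim\delta$.

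By \eqref{keyest}, $B(\xi)\lesssim\delta(1+t)^{-\mu}$ for $\xi\le t/4$. For $\xi>t/4$ we use $B\lesssim\delta$. So \eqref{speed} improves to
\begin{equation}\label{speed2}
|\sigma-1|\lesssim\delta\big(\xi^{-1-\mu}+(t+\xi)^{-1}\big).
\end{equation}

\subsection{Weights centred on the backward characteristic}
Fix $T$, write $p=T-t$, and take $\omega^0=(t_\circ+p)^{-2}$ and
\begin{align*}
\omega^-&=\jp{p-\xi}^{-2}\Big(3-\xi^{-\mu}-\frac t{t+\xi}\Big)-\frac1{4(p+\xi)^2},\\
\omega^+&=(p+\xi)^{-2}\Big(3+\xi^{-1}+\arctan(p-\xi)+\frac p{p+\xi}\Big).
\end{align*}
Then $\omega^-\simeq\jp{p-\xi}^{-2}$ and $\omega^+\simeq(p+\xi)^{-2}$. Since $p+\xi\le2\xi+|p-\xi|$, (A1) holds. Next,
\begin{equation}\label{d}
d\lesssim\xi^{-2}\jp{p-\xi}^{-2}+(p+\xi)^{-3}\lesssim(p+\xi)^{-2}\big(\xi^{-2}+\jp{p-\xi}^{-2}+(p+\xi)^{-1}\big).
\end{equation}
For the first inequality, note that $\jp{p-\eta}\ge\jp{p-\xi}$ for $\eta\ge\xi\ge p$, and split the integral in $d$ at $\eta=p/2$ when $\xi<p$. This also gives (A2).

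Along a backward piece, the logarithmic derivative of $\jp{p-\xi}^{-2}$ is $O(|\sigma-1|)$. The factor multiplying it has derivative
$$-\sigma\mu\xi^{-1-\mu}-\frac{\xi+\sigma t}{(t+\xi)^2},$$
which dominates by \eqref{speed2}. The last term of $\omega^-$ has derivative $-\frac12(1+\sigma)(p+\xi)^{-3}$. Therefore
\begin{equation}\label{back}
-\dot\omega\gtrsim\jp{p-\xi}^{-2}\big(\xi^{-1-\mu}+(t+\xi)^{-1}\big)+(p+\xi)^{-3}\gtrsim d .
\end{equation}
Along a forward piece, the logarithmic derivative of $(p+\xi)^{-2}$ is $O(\delta/(p+\xi))$. The factor multiplying it has derivative
$$-\sigma\xi^{-2}-(1+\sigma)\jp{p-\xi}^{-2}-\frac{\xi+\sigma p}{(p+\xi)^2}.$$
So $-\dot\omega\gtrsim d$ by \eqref{d}. Hence $\omega$ is admissible, uniformly in $T$.

We have $L^0_\omega\lesssim E(T)$, so Proposition \ref{key} gives
\begin{equation}\label{dual}
\cN_\omega\lesssim E(T)+o(1),\qquad \cG_\omega\lesssim\delta E(T)+o(1).
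\end{equation}
For $0\le T-t\le1$ we have $\omega^\pm\simeq\xi^{-2}$ and $E(t)\simeq E(T)$. In the limit, \eqref{dual} and \eqref{pw} give
$$|R-1|+|R'|\lesssim E(t),\qquad |u|+|q|\lesssim\min\{\delta/\xi,\;\xi E(t)\}\le(\delta E(t))^{1/2}.$$

\subsection{Comparison with the linear solution}
Let $G$ solve $G''+kG'+kG=0$ with $G(0)=0$, $G'(0)=1$. For dyadic $\ell\in(0,1)$, let $G_\ell$ be a smooth function equal to $G$ on $[0,\infty)$ and to $0$ on $(-\infty,-\ell]$, with $G_\ell'$ bounded uniformly in $\ell$. Then $|G_\ell(s)|+|G_\ell'(s)|\lesssim\jp s^{-2}$. With $p=T-t_n$, put
$$\Phi^n=(G'+kG)(p)\,Y+G(p)\,V+2\sum_{j\ge1}G_\ell(p+1-\xi_j)\,\beta_j .$$
Compute $\Phi^{n+1}-\Phi^n$ from Lemma \ref{step} and the analogue of \eqref{move}. The term $\tau JX$ cancels against the time derivatives of the first two coefficients. The term $2\hat\beta_0$ in \eqref{ode} cancels against the absorbed pieces. Apart from a sampling error and $O(h^2)$, three contributions remain:
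\begin{itemize}
\item the drift $2\tau\sum(\sigma-1)G_\ell'(p+1-\xi)\,s$ of the backward pieces, whose total is $O(\delta\cD_\omega)$ by \eqref{speed2} and \eqref{back};
\item the generated waves $\beta_j'-\hat\beta_j$, whose total is $O(\cG_\omega)$;
\item the remainder in \eqref{ode}, whose total is $O(\delta\cN_\omega)$.
\end{itemize}
By \eqref{dual}, $|\Phi^N-\Phi^0|\lesssim\delta E(T)+o(1)$, where $t_N=T$.

At the final step $\Phi^N=Y^N+O(\ell)$. At the initial step, \eqref{W} shows that $2\beta_j$ is the jump of $Q+M$ up to $O(\delta)|U_j-U_{j-1}|$. Also $d(Q_{in}+M_{in})=dz+O(\delta)d\nu$ and $X^0=(\cY(0),\cY'(0))+O(\delta^2)$. Duhamel's formula for \eqref{lin} reads
$$\cY(T)=(G'+kG)(T)\cY(0)+G(T)\cY'(0)+\int_{(1,1+T)}G(T+1-\xi)\,dz .$$
So $\Phi^0=\cY(T)+O(\delta E(T))+O(\ell)+o(1)$. Let $h\to0$ and then $\ell\to0$. Since $Y=R-1+O(\delta E)$, we obtain $|R-1-\cY|\lesssim\delta E$ at dyadic times, and at all times by continuity. This proves Theorem \ref{main}(ii).

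\subsection{Proof of Corollary \ref{cor}}
For $v=u_{in}$ or $q_{in}$, the Cauchy--Schwarz inequality gives $\int\xi^4v^2d\xi\lesssim\epsilon\tilde\epsilon$. Integration by parts gives
$$\int_1^\infty\xi^4v_\xi^2\,d\xi\le|vv_\xi|(1)+\int_1^\infty\big(\xi^4|vv_{\xi\xi}|+4\xi^3|vv_\xi|\big)d\xi\lesssim\epsilon^2+\epsilon\tilde\epsilon .$$
So $d\nu=n\,d\xi$ with $\int\xi^2n^2d\xi\lesssim\bar\epsilon^2$. By Cauchy--Schwarz again, $\delta\lesssim\bar\epsilon$ for $\mu=\frac14$, and $E(t)\lesssim\bar\epsilon/(1+t)$. This proves (i). In case (ii), $E(t)\lesssim\delta(1+t)^{-2}$, and $|\cY|\lesssim\delta e^{-ct}$ by Duhamel's formula.\qed

\section{The lifespan of classical solutions}\label{s7}
In this section primes denote derivatives, $V=Y'$, and $L_\pm=\partial_t\pm\lambda\partial_\xi$. The integral curves of $L_+$ and $L_-$ are the forward and backward characteristics. Along any of them $\int\xi^{-2}dt\lesssim1$. Sobolev's inequality gives $|Y|+|U|+|U_\xi|\lesssim\epsilon$ at $t=0$. In the proof of Theorem \ref{life}(ii), constants may depend on the profile.

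\subsection{Amplitude bound and continuation}
\begin{lem}\label{amp}
For small $\epsilon$ we have $|Y|+|U|\lesssim\epsilon$ on $[0,T_*)$. If $T_*<\infty$, then $U_\xi$ is unbounded on $[1,\infty)\times[0,T_*)$.
\end{lem}
\begin{proof}
Assume $|Y|+|U|\le\bd:=K\epsilon$ on some interval $[0,T]$. Put
$$\psi(t)=\int_0^t\Big(b(Y)+\int_1^\infty g\,d\xi\Big)dt,\qquad v_\pm=M+\psi\pm\int_0^Q\big(A\pi'(Q_1/\xi)\big)^{1/2}dQ_1 .$$
By Lemma \ref{coef}, $S+\psi'=O(\bd^2\xi^{-2})$, and $A_\xi,A_t=O(\bd\xi^{-2})$. So \eqref{S} gives $L_\mp v_\pm=O(\bd^2\xi^{-2})$. Backward characteristics start at $t=0$, hence $|v_+|\lesssim\epsilon+\bd^2$. At $\xi=1$,
$$Y'=-kY-\psi+v_++O(\bd^2),\qquad \psi'=kY+O(\bd^2),\qquad v_-=v_+-2kY+O(\bd^2).$$
The linear system for $(Y,\psi)$ has the same eigenvalues as $J$. So $Y$, $\psi$ and then $v_-$ are $O(\epsilon+\bd^2)$. This improves the assumption when $K$ is large and $\epsilon$ is small.

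Now suppose $T_*<\infty$ and $U_\xi$ is bounded. Then $u,q$ have bounded first derivatives, and $R''$ is bounded. The Riemann invariants $w_\pm=u\pm\int_0^q\sqrt{\pi'}$ satisfy
$$L_\mp w_\pm=\pm2\sqrt{\pi'}(1+q)u/r .$$
Hence for $i\le2$ the function $\partial_\xi^iw_\pm$ solves a transport equation with Lipschitz speed $\mp\lambda$, and with a source bounded in $L^2$ by $C(1+\|w\|_{H^2})$. Differentiating the boundary relation $w_-=w_+-2\int_0^{f(R)}\sqrt{\pi'}$ twice in $t$ gives $\partial_\xi^2w_-=\partial_\xi^2w_++O(1)$ at $\xi=1$. So for $\mathcal F=2\|w_+\|_{H^2}^2+\|w_-\|_{H^2}^2$ the boundary term in the energy identity is bounded above, and $\mathcal F'\le C(1+\mathcal F)$. The $H^2$ norm stays bounded, and the local theorem continues the solution past $T_*$. This is a contradiction.
\end{proof}

\subsection{Riccati equations for the forward and backward waves}
Put $\alpha=\frac12(Q_\xi-M_\xi/\lambda)$, $\beta=\frac12(Q_\xi+M_\xi/\lambda)$, and $(\ta,\tb)=\lambda^{3/2}(\alpha,\beta)$.

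\begin{lem}\label{ric}
Along every characteristic,
\begin{equation}\label{riceq}
L_+\ta=\Theta\ta^2+\mathrm{err},\qquad L_-\tb=-\Theta\tb^2+\mathrm{err},
\end{equation}
where
$$\Theta=\frac{\gamma+1}{2\xi}(1+O(\epsilon)),\qquad |\mathrm{err}|\lesssim\epsilon\xi^{-2}(|\ta|+|\tb|+\epsilon).$$
At $\xi=1$,
\begin{equation}\label{refl}
\ta=\tb-kV+O(\epsilon^2),\qquad Y''+kY'+kY=2\tb+O(\epsilon^2+\epsilon|\tb|).
\end{equation}
\end{lem}
\begin{proof}
We have $Q_\xi=\alpha+\beta$ and $Q_t=M_\xi=\lambda(\beta-\alpha)$. Differentiating \eqref{S} gives
$$\alpha_t+(\lambda\alpha)_\xi=-\Gamma,\quad \beta_t-(\lambda\beta)_\xi=\Gamma,\quad 2\Gamma=\lambda_\xi(\alpha+\beta)-\frac{\lambda_t}{\lambda}(\beta-\alpha)+\frac{S_\xi}{\lambda}.$$
Let $\lambda_Q=-\frac{(\gamma+1)\lambda}{2\xi(1+q)}$ be the derivative of $\lambda$ in $Q$ at fixed $\xi,A$. Up to $O(\epsilon\xi^{-2})$,
$$\lambda_\xi=\lambda_Q(\alpha+\beta),\qquad \lambda_t=\lambda\lambda_Q(\beta-\alpha).$$
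With Lemma \ref{coef} this gives $\Gamma=2\lambda_Q\alpha\beta+\mathrm{err}$, and so
$$L_+\alpha=-\lambda_Q(\alpha^2+3\alpha\beta)+\mathrm{err},\qquad L_-\beta=\lambda_Q(\beta^2+3\alpha\beta)+\mathrm{err}.$$
Since $L_+\lambda=2\lambda\lambda_Q\beta$ and $L_-\lambda=-2\lambda\lambda_Q\alpha$ up to $O(\epsilon\xi^{-2})$, the factor $\lambda^{3/2}$ removes the mixed terms. This gives \eqref{riceq} with $\Theta=-\lambda_Q\lambda^{-3/2}$. The functions $\ta,\tb$ lie in $H^1_{loc}$, and they and the right-hand sides are continuous. So \eqref{riceq} holds along every characteristic.

At $\xi=1$ we have $\lambda(\beta-\alpha)=\phi'(Y)V$ and $V'=\lambda^2(\alpha+\beta)+S(1)$. These give \eqref{refl}.
\end{proof}

\subsection{Proof of Theorem \ref{life}}
For (i), assume $|\ta|+|\tb|\le K_1\epsilon$ on $[0,T]$, with $K_1\ge1$. Along a characteristic, $\int\xi^{-1}dt\lesssim\log(2+T)$. By \eqref{riceq} and the first relation in \eqref{refl},
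$$|\ta|+|\tb|\le C\epsilon+CK_1^2\epsilon^2\log(2+T).$$
For $K_1=4C$ this improves the assumption as long as $\epsilon\log(2+T)$ is small. Lemma \ref{amp} now gives (i). We prove (ii) in four steps. Write $\alpha_*,\beta_*$ for the initial values of the linear waves.

\textbf{Step 1. The profile has a positive maximum.} The functions $\alpha_*,\beta_*$ lie in the unweighted space $H^1(1,\infty)$, so they are uniformly continuous and vanish at infinity. Therefore $\cY,\cY'\to0$. Letting $\epsilon\to0$ in the compatibility conditions gives $q_*(1)=kY_*$ and $\beta_*(1)-\alpha_*(1)=ku_*(1)$. So $\cY'(0)=u_*(1)$, and $\cA$ is continuous and vanishes at $\pm\infty$. Since $\alpha_*+\beta_*=(\xi q_*)_\xi$,
$$\int_{-s}^s\cA=(1+s)q_*(1+s)-k\cY(s)\longrightarrow0\qquad(s\to\infty).$$
Suppose $\cA\le0$ everywhere. Then $\cA=0$, so $\alpha_*=0$ and $\beta_*(1+t)=k\cY'(t)$. The oscillator equation becomes $\cY''-k\cY'+k\cY=0$, whose only bounded solution on $t\ge0$ is $0$. Hence $\beta_*=0$, $Y_*=0$ and $u_*(1)=0$. Thus $\xi q_*$ and $\xi^2u_*$ are constants that vanish at $\xi=1$. This contradicts $(u_*,q_*,Y_*)\ne0$.

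\textbf{Step 2. The backward wave stays linear.} Fix any $\kappa>0$ and work on $t<\min\{T_*,e^{\kappa/\epsilon}\}$. We bootstrap the bounds
\begin{equation}\label{boot}
\ta\ge-K_1\epsilon,\qquad |\tb|\le K_1\epsilon .
\end{equation}
No upper bound on $\ta$ is assumed. Since $L_-Q=-2\lambda\alpha$ and $|Q|\lesssim\epsilon$, integration by parts gives $\int\xi^{-2}\lambda\alpha\,dt=O(\epsilon)$ along a backward characteristic. With the lower bound in \eqref{boot}, this yields
$$\int\xi^{-2}|\ta|\,dt\lesssim K_1\epsilon,\qquad \int|\mathrm{err}|\,dt\lesssim K_1\epsilon^2 .$$
Suppose the characteristic starts at $(\xi_0,0)$. Its initial value is $\tb=\epsilon\beta_*(\xi_0)+o(\epsilon)$, and $\int\Theta\,dt\lesssim\min\{\log\xi_0,\kappa/\epsilon\}$. As $\beta_*$ vanishes at infinity,
$$\Big(|\tb(\xi_0,0)|+\int|\mathrm{err}|\,dt\Big)\int\Theta\,dt\to0\quad\text{as }\epsilon\to0,\text{ uniformly in }\xi_0 .$$
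So \eqref{riceq} gives $\tb=\epsilon\beta_*(\xi_0)+o(\epsilon)$ along the whole characteristic, uniformly in $\xi_0$.

The characteristic that reaches $(1,t)$ has $\xi_0=1+t+O(\epsilon t)$. Therefore $\tb(1,t)=\epsilon\beta_*(1+t)+o(\epsilon)$, uniformly in $t$. By \eqref{refl} and the stability of the oscillator, $V=\epsilon\cY'+o(\epsilon)$. Hence, uniformly,
\begin{equation}\label{start}
\ta(1,t)=\epsilon\cA(t)+o(\epsilon),\qquad \ta(\xi,0)=\epsilon\cA(1-\xi)+o(\epsilon).
\end{equation}

\textbf{Step 3. The forward wave.} Along a forward characteristic, \eqref{boot} allows us to write $\mathrm{err}=e_1\ta+e_0$ with $\int|e_1|\,dt\lesssim\epsilon$ and $\int|e_0|\,dt\lesssim K_1\epsilon^2$. Then $v=\ta\exp(-\int e_1)=(1+O(\epsilon))\ta$ satisfies
\begin{equation}\label{v}
v'=\Theta_1v^2+e_2,\qquad \int|e_2|\,dt\lesssim K_1\epsilon^2,\qquad \int\Theta_1\,dt=\frac{\gamma+1}2(1+O(\epsilon))\log\frac\xi{\xi_0},
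\end{equation}
where $\Theta_1>0$ and $\xi_0$ is the starting radius. In particular $v\ge\epsilon\min\cA-o(\epsilon)$ by \eqref{start}. Together with Step 2, this improves \eqref{boot} when $K_1$ is large and $\epsilon$ is small. So \eqref{boot}--\eqref{v} hold on the whole interval.

\textbf{Step 4. The two bounds on $T_*$.} Let $\kappa<\kappa_*$ and $v_1=\epsilon(\max\cA+o(1))$. On any interval where $v\ge0$, comparison in \eqref{v} gives
$$v\le\frac{v_1}{1-v_1\int\Theta_1dt}.$$
Since $\xi/\xi_0\le1+2t$, we have $v_1\int\Theta_1dt\le\kappa/\kappa_*+o(1)<1$. So $\ta,\tb$ are bounded, and Lemma \ref{amp} gives $T_*\ge e^{\kappa/\epsilon}$.

Let $\kappa>\kappa_*$, and suppose $T_*\ge e^{\kappa/\epsilon}$. Take the forward characteristic issuing from the fixed initial or boundary point where $\cA$ is maximal in \eqref{start}. Along it $v\ge v_2+\int\Theta_1v^2dt$, with $v_2=\epsilon(\max\cA-o(1))>0$. Hence
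$$v\ge\frac{v_2}{1-v_2\int\Theta_1dt}$$
as long as the denominator is positive. On this characteristic $\log(\xi/\xi_0)=\log t+O(1)$ for large $t$. So the denominator vanishes before $t=e^{\kappa/\epsilon}$, which is a contradiction.

Thus $\epsilon\log T_*\to\kappa_*$. The last assertion of the theorem follows from Lemma \ref{amp}, because $|U_\xi|\lesssim\xi(|u_\xi|+|q_\xi|)+\epsilon$.\qed

\end{document}
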